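\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dks}{d_{KS}(\rho_{N,n},\mathrm{U}_{[0,1]})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\title{The Sharp Rate and the Range of Global Universality\\ in Products of Many Large Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

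\begin{document}
\maketitle

\begin{abstract}
We consider a product of $N$ independent $n\times n$ matrices whose entries are i.i.d.\ copies of $\xi/\sqrt n$, where $\xi$ has zero mean and unit variance. If $\xi$ has a bounded density, we prove that the Kolmogorov--Smirnov distance between the empirical measure of the normalized squared singular values and the uniform measure on $[0,1]$ has the exact order
\[
\frac{\E[\xi^2\min(\xi^2,n)]}{n}+\frac{\log\min(n,N)}{N}.
\]
With a finite fourth moment this is $1/n+\log\min(n,N)/N$. The previous upper bound, due to Hanin and Jiang, was $\sqrt{\log n/n}+1/\sqrt N$. With no assumption beyond the first two moments, we prove that the distance tends to zero whenever $n,N\to\infty$ and $\log N=o(n^2)$. This range is exact for every law with an atom. The proofs follow ratios of elementary symmetric polynomials of the squared singular values through a martingale that reveals one row at a time. Its increments are controlled by the theory of real stable polynomials.
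\end{abstract}

\section{Introduction}
We study the singular values $s_1\ge\dots\ge s_n$ of the product
\[
X=X_{N,n}\triangleq W_N\cdots W_1,\qquad W_i\in\R^{n\times n},
\]
where the entries of the matrices $\sqrt n\,W_i$ are independent copies of a real random variable $\xi$ with law $\mu$. Two hypotheses will be used.

\begin{condition}\label{c1}
The measure $\mu$ has zero mean and unit variance.
\end{condition}
\begin{condition}\label{c2}
The measure $\mu$ satisfies Condition~\ref{c1} and has a density bounded by $K_\infty<\infty$.
\end{condition}

\noindent Our results concern the Kolmogorov--Smirnov distance $d_{KS}$ between
\[
\rho_{N,n}\triangleq\frac1n\sum_{i=1}^n\delta_{x_i},\qquad x_i\triangleq s_i(X)^{2/N},
\]
and the uniform distribution $\mathrm U_{[0,1]}$. Hanin and Jiang \cite{HJ} proved that, under Condition~\ref{c2} and $M_4\triangleq\E\xi^4<\infty$, this distance exceeds $\eps$ with probability at most $C\exp\{-cnN\eps^2/\log n\}$, provided that $N\ge C\eps^{-2}$ and $n\ge C\eps^{-2}\log(1/\eps)$. Our first theorem determines its order. Put
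\[
\Gamma\triangleq\E\big[\xi^2(\xi^2\wedge n)\big],\qquad \Lambda\triangleq\log\big(2(n\wedge N)\big),\qquad \Delta\triangleq\frac{\Gamma}{n}+\frac{\Lambda}{N}.
\]
Since $u(u\wedge1)\ge u-1/4$ for $u\geq 0$, we have $3/4\le\Gamma\le n\wedge M_4$. Dominated convergence gives $\Gamma/n\to0$ as $n\to\infty$.

\begin{theorem}\label{t1}
Under Condition~\ref{c2}, there are constants $c,C>0$, depending only on $K_\infty$, such that the following hold.
\begin{enumerate}
\item[(i)] For all $n,N\ge1$ and all $\eps\ge\Delta$,
\[
\P\big(\dks>C\eps\big)\le2\exp\{-nN\eps^2\}.
\]
\item[(ii)] For all $n,N\ge C$,
\[
\P\big(\dks<c\Delta\big)\le2\exp\{-cnN\Delta^2\}.
\]
\end{enumerate}
\end{theorem}

We have $nN\Delta^2\ge3\Lambda/4$. Thus the distance is of order $\Delta$ in expectation, and also with probability tending to one, as $n,N\to\infty$ at any relative rate. Our second theorem needs no density.

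\begin{theorem}\label{t2}
Under Condition~\ref{c1}, there is a constant $C$, depending only on $\mu$, such that for all $n,N\geq 1$,
\begin{equation}\label{e:t2}
\P\left(\dks>C\Big(\Delta+\frac{\log n+\sqrt{\log N}}{n}\Big)\right)\le\frac{C}{n\wedge N}.
\end{equation}
In particular, $\dks\to0$ in probability if $n,N\to\infty$ with $\log N=o(n^2)$. If $\mu$ has an atom and $n,N\to\infty$, then this convergence holds if and only if $\log N=o(n^2)$.
\end{theorem}

We point out two features of these results.
\begin{itemize}
\item \textbf{The rate is not of Berry--Esseen type.} The estimates of \cite{HJ}, and those of Hanin and Paouris \cite{HP} for Gaussian entries, require $N\gtrsim\eps^{-2}$. The true dependence on $N$ is $\Lambda/N$. The law $\mu$ affects the order of the distance only through the truncated fourth moment $\Gamma$. For instance, if $\P(|\xi|>x)\asymp x^{-\alpha}$ with $2<\alpha<4$, then $\Gamma/n\asymp n^{1-\alpha/2}$.
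\item \textbf{Singular factors are harmless for a long time.} It is observed in \cite{HJ} that an atom makes the rank of $X$ collapse when $N$ is exponential in $n^2$. Singular factors appear much earlier, when $N$ is exponential in $n$. Theorem~\ref{t2} shows that the collapse of the rank marks the correct scale. For example, products of $e^{n^{1.99}}$ random sign matrices still obey the universal law.
\end{itemize}

\subsubsection*{Outline of the article.}
Section~\ref{s:related} reviews earlier work. Section~\ref{s:outline} states the main intermediate results and derives Theorem~\ref{t1}(i) from them. Section~\ref{s:disc} gives a consequence for individual Lyapunov exponents and lists what remains open. Section~\ref{s:aux} collects tools, and Section~\ref{s:proofs} contains the remaining proofs.

\section{Related works}\label{s:related}
The limit $\mathrm U_{[0,1]}$ is the triangle law for Lyapunov exponents, written in the variable $s^{2/N}$. Newman \cite{New} and Isopi and Newman \cite{IN} obtained it by sending first $N$ and then $n$ to infinity. The opposite order of limits is treated by free probability \cite{Kar,Tuc,HM}. For complex Ginibre factors, exact formulas also describe the local statistics \cite{ABK,LWW}.

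The closest works are \cite{HP,HJ}, which allow all relative sizes of $n$ and $N$. Both estimate the products $s_1\cdots s_k$ by following the volume of a $k$-frame. From them we keep the plan of iterating a one-step estimate that is uniform in the initial condition. From \cite{HJ} we also keep the use of an exact second moment and of the small-ball bound of \cite{RV}. For non-Gaussian entries, Hanin and Nica \cite{HN} study the growth of a single vector, Nguyen \cite{Ng} studies the extreme exponents and allows discrete entries, and Drogin \cite{Dr} bounds the gaps between exponents for sufficiently smooth laws.

The ratios of elementary symmetric polynomials that we use are, up to normalization, the finite free $S$-transform of Arizmendi, Fujie, Perales and Ueda \cite{AFPU}. They also govern the law of large numbers of Fujie and Ueda \cite{FU} for finite free convolutions of polynomials. Averaging over a random row by the operator $1+\partial_t$ comes from Marcus, Spielman and Srivastava \cite{MSS}. Lemma~\ref{l:early} is in the spirit of the stochastic domination results of Borcea, Br\"and\'en and Liggett \cite{BBL}. Part (b) of the proof of Lemma~\ref{l:late} is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, in the random form due to Srivastava and Vershynin \cite{SV}. Lemma~\ref{l:run} is a quantitative version of the row-by-row rank argument going back to Odlyzko \cite{Od}.

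\section{Main ideas and proof outline}\label{s:outline}
Throughout, $W$ has the law of $W_1$, and $d\triangleq n-k$ for the index $k$ under discussion. For a positive semidefinite matrix $B$, let $\sigma_1(B)\ge\dots\ge\sigma_n(B)$ be its eigenvalues and $e_k(B)$ their $k$-th elementary symmetric polynomial. Constants $c,C>0$ may change from line to line, while numbered constants stay fixed. They depend only on $K_\infty$ when Condition~\ref{c2} is assumed, and only on $\mu$ otherwise.

\paragraph{Step 1: From singular values to ratios of symmetric polynomials.}
Recovering $s_k$ from approximate values of the products $s_1\cdots s_k$ costs a square root in the error. We avoid this loss by working with
\[
T_k(B)\triangleq\frac{e_k(B)}{e_{k-1}(B)},\qquad 1\le k\le\rank B,
\]
which locates the $k$-th eigenvalue directly.

\begin{lemma}\label{l:T}
The quantity $T_k(B)$ is nonincreasing in $k$ and nondecreasing in each eigenvalue of $B$. For integers $a\ge1$, whenever the indices lie in $\{1,\dots,n\}$,
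\begin{equation}\label{e:T}
\frac an\,\sigma_{k+a-1}(B)\le T_k(B)\le\frac1a\sum_{i>k-a}\sigma_i(B)\le\frac na\,\sigma_{k-a+1}(B).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:KS}
Let $J\ge1$, and let $L\ge1$ be an integer with $\log(n/L)\le NL/n$. Suppose that for every multiple $k$ of $L$ with $2L\le k\le n-JL$ we have $\rank X\ge k$ and
\[
\frac1N\log T_{k-L+1}(XX^T)\ge\log\frac dn-\frac{JL}{d},\qquad
\frac1N\log T_{k}(XX^T)\le\log\frac dn+\frac{JL}{d}.
\]
Then $\dks\le CJL/n$, where $C$ is an absolute constant.
\end{lemma}

Both lemmas are elementary and are proved in Section~\ref{s:step1}.

\paragraph{Step 2: The effect of one factor.}
Let $B\succ0$. As we recall in Section~\ref{s:step2},
\begin{equation}\label{e:mean}
\E\, e_k(WBW^T)=e_k(B)\prod_{i=1}^k\frac{n-i+1}{n}.
\end{equation}
This suggests that one factor multiplies $T_i$ by about $(n-i+1)/n$. For invertible $W$ and $1\le L\le k\wedge d$, we measure the error over a window of $L$ indices by
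\begin{equation}\label{e:Z}
Z\triangleq\sum_{i=k-L+1}^k\left(\log\frac{T_i(WBW^T)}{T_i(B)}-\log\frac{n-i+1}{n}\right).
\end{equation}
The following is our main technical result.

\begin{proposition}\label{p:one}
Let $B\succ0$ be arbitrary and let $1\le L\le k\wedge d$.
\begin{enumerate}
\item[(i)] Under Condition~\ref{c1}, if $d\ge C\log(en)$, there is an event $\cG\subset\{\det W\ne0\}$ such that
\[
\P(\{\det W\neq0\}\setminus\cG)\le Ce^{-cd},\qquad \E\big[e^{\pm Z}\one_{\cG}\big]\le\exp\{C\Gamma L/d\}.
\]
\item[(ii)] Under Condition~\ref{c2}, there is a constant $\theta>0$ such that $\E e^{\pm\theta Z}\le\exp\{C\Gamma L/d\}$ whenever $d\ge C$.
\end{enumerate}
\end{proposition}

To prove it, we reveal the rows of $W$ one at a time. Each row multiplies the conditional expectation of $e_k(WBW^T)$ by a factor $1-\tr Q_k+g^TQ_kg$, where $g\sim\mu^{\otimes n}$. If $m$ rows are still hidden, stability of determinantal polynomials gives the deterministic bounds $\|Q_k\|\le1/m$ and $\|Q_{k+1}-Q_k\|_1\le2/m$. For the last $d/4$ rows, a barrier argument replaces $m$ by $cd$ in these bounds. Each row then contributes a bias of order $\Gamma L/(m\vee d)^2$, and these sum to $O(\Gamma L/d)$.

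\paragraph{Combining Steps 1 and 2: proof of Theorem~\ref{t1}(i).}
Assume Condition~\ref{c2}. Apply Proposition~\ref{p:one}(ii) to each factor, conditionally on the earlier ones. The errors telescope, and $T_i(I)=(n-i+1)/i$. Hence
\begin{equation}\label{e:S}
S\triangleq\sum_{i=k-L+1}^k\left(\log T_i(XX^T)-\log\frac{n-i+1}{i}-N\log\frac{n-i+1}{n}\right)
\end{equation}
satisfies $\E e^{\pm\theta S}\le\exp\{CN\Gamma L/d\}$. By Markov's inequality, there is $C_0$ such that
\begin{equation}\label{e:window}
\P\left(\frac{|S|}{NL}>\frac{C_0L}{d}\right)\le2\exp\{-4NL^2/n\}\qquad\text{if }\Gamma\le L\le k\wedge d\text{ and }d\ge C.
\end{equation}
Let $\Delta\le\eps<1$ and $L=\lceil\eps n\rceil$. Since $\eps n\ge\Gamma\ge3/4$ and $1/\eps\le2(n\wedge N)$,
\begin{equation}\label{e:L}
\Gamma\le L\le2\eps n,\qquad\log(n/L)\le\log(1/\eps)\le\Lambda\le N\eps\le NL/n.
\end{equation}
For $2L\le k\le n-L$ and $k-L<i\le k$ we have
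\[
\frac1N\left|\log\frac{n-i+1}{i}\right|\le\frac{\log(n/L)}N\le\frac Ld,\qquad 0\le\log\frac{n-i+1}n-\log\frac dn\le\frac Ld.
\]
The average of $\log T_i$ over the window lies between $\log T_k$ and $\log T_{k-L+1}$. So \eqref{e:window} gives the hypothesis of Lemma~\ref{l:KS} at a given $k$, with a constant $J$, except with probability $2e^{-4nN\eps^2}$. There are at most $n/L\le e^{N\eps}\le e^{2nN\eps^2}$ values of $k$ to consider. A union bound completes the proof.\hfill$\square$

\paragraph{Step 3: The lower bound.}
The term $\Lambda/N$ in Theorem~\ref{t1}(ii) comes from the factor $(n-i+1)/i$ in \eqref{e:S}, which pushes the top singular values above $1$. The term $\Gamma/n$ comes from the following estimate, which shows that heavy tails make $e_k$ typically much smaller than its mean.

\begin{proposition}\label{p:deficit}
Under Condition~\ref{c2}, if $\Gamma\ge C$ and $k=\lfloor n/2\rfloor$, then for every $B\succ0$,
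\[
\E\sqrt{e_k(WBW^T)}\le e^{-c\Gamma}\sqrt{\E\, e_k(WBW^T)}.
\]
\end{proposition}

We prove this, and then Theorem~\ref{t1}(ii), in Section~\ref{s:step3}.

\paragraph{Step 4: Passing through singular factors.}
Call $W$ \emph{regular} if all its singular values lie in $[e^{-n},e^n]$, and let $\nu$ be the law of $W$ conditioned to be regular. Irregular factors are exponentially rare. The danger is that each of them could destroy one more dimension of the product. This does not happen, because a long stretch of regular factors moves any subspace away from the kernel of whatever comes next.

\begin{proposition}\label{p:trans}
Assume Condition~\ref{c1}. Let $n\ge C$ and let $D\ge C(\Gamma+\log n)$ be an integer. Let $U,V\subset\R^n$ be fixed subspaces with $1\le\dim U\le n-8D$ and $\dim V=2D$. If $G$ is a product of $n^4$ independent matrices with law $\nu$, then with probability at least $1-4e^{-n^3}$,
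\[
\dist(Gx,V)\ge e^{-3n^5}\|x\|\qquad\text{for all }x\in U.
\]
\end{proposition}

The failure probability is small enough for a union bound over $e^{n^2}$ times. The proof applies Proposition~\ref{p:one}(i) twice, to show that every vector of $U$ is contracted by $G$ much less than every vector of $G^{-1}V$. It is given, with the proof of Theorem~\ref{t2}, in Section~\ref{s:step4}.

\section{Discussions}\label{s:disc}
\paragraph{Individual exponents.}
Assume Condition~\ref{c2}. Take $L=1$ in \eqref{e:S} and $a=1$ in \eqref{e:T}. For $1\le k\le n-C$ and $u>0$, Markov's inequality gives, with probability at least $1-2e^{-u}$,
\[
\left|\frac1N\log s_k(X)-\frac12\log\frac{n-k+1}{n}\right|\le C\left(\frac{\Gamma}{n-k}+\frac{\log n+u}{N}\right).
\]
Letting $N\to\infty$, the $k$-th Lyapunov exponent is $\frac12\log\frac{n-k+1}n+O(\Gamma/(n-k))$. When $M_4<\infty$, this error is a bounded number of spacings between the values $\frac12\log\frac{n-k+1}{n}$.

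\paragraph{What remains open.}
For laws with an atom, Theorem~\ref{t2} gives the exact range of convergence, but we do not claim that the rate in \eqref{e:t2} is sharp. Our rank argument gives a lower bound of order $\log N/n^2$, whereas the upper bound contains $(\log n+\sqrt{\log N})/n$. For laws with neither atoms nor a bounded density, we say nothing beyond the range $\log N=o(n^2)$. Universality of local statistics is not addressed here.

\section{Review of auxiliary technical results}\label{s:aux}
\paragraph{Notation.}
We write $\preceq$ for the positive semidefinite order, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. For $0\ne R\succeq0$, let $\sr(R)=\tr R/\|R\|\ge1$. We put $(m)_l=m(m-1)\cdots(m-l+1)$ and $[j]=\{1,\dots,j\}$. The letter $g$ denotes a vector with law $\mu^{\otimes n}$. Condition~\ref{c1} is always in force.

\paragraph{Three results from the literature.}
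\begin{enumerate}
\item[(F1)] \cite[Theorem 1.1]{RV} Under Condition~\ref{c2}, the orthogonal projection of $g$ onto any $j$-dimensional subspace has a density bounded by $(CK_\infty)^j$, with $C$ absolute.
\item[(F2)] \cite[Theorem 1(i)]{CDP} If $\zeta$ is a centered Gaussian vector with covariance $R\preceq\operatorname{diag}(p_aR_{aa})$ and $f_a\ge0$, then $\E\prod_af_a(\zeta_a)\le\prod_a(\E f_a(\zeta_a)^{p_a})^{1/p_a}$.
\item[(F3)] \cite[Theorem B]{RT} For $n\geq C$ and $\delta>0$, we have $\P(s_n(W)\le\delta/n)\le C\delta+e^{-cn}$.
\end{enumerate}

\paragraph{Real stable polynomials.}
A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We also count the zero polynomial as stable. If $A_i\succeq0$, then $\det(\sum_i z_iA_i)$ is stable. Stability is preserved by differentiation, by the operator $1+\partial$ in any variable, and by setting a variable equal to a real number; see \cite{Wag} and \cite[Section 3]{MSS}. It is therefore preserved by extracting the coefficient of a power of one variable. A nonzero stable polynomial in one variable has only real roots.

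\begin{lemma}\label{l:stable}
Let $P(x,s)=\sum a_{i,j}x^is^j$ be stable, and put $f(x)=P(x,0)$ and $h(x)=\partial_sP(x,0)$.
\begin{enumerate}
\item[(i)] If $f\not\equiv0$ and $\deg h<\deg f$, then $h(x)/f(x)=\sum_lw_l/(x-t_l)$, where $w_l\ge0$ and the $t_l$ are roots of $f$.
\item[(ii)] For all $i,j\geq 0$, we have $a_{i+1,j+1}\,a_{i,j}\le a_{i+1,j}\,a_{i,j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $f\not\equiv0$. For $\operatorname{Im}x>0$ we have $f(x)\neq0$, and the roots of $P(x,\cdot)$ lie in the closed lower half-plane. Hence $\operatorname{Im}(h/f)\le0$ on the upper half-plane. This forces the poles of $h/f$ to be simple with positive residues, which proves (i). It also forces $(h/f)'\le0$ on the real line away from the poles. So $h'f\le hf'$ on $\R$, which is trivial when $f\equiv0$. Applying this to $\partial_x^i\partial_s^jP$ at $x=0$ gives (ii).
\end{proof}

\paragraph{Estimates for quadratic forms.}
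\begin{lemma}\label{l:sb}
There is $c_0\in(0,1/2]$ such that, for every $0\ne R\succeq0$,
\[
\P(g^TRg\le c_0\tr R)\le e^{-c_0\sr(R)}.
\]
Under Condition~\ref{c2}, we have $\E(g^TRg/\tr R)^{-1/4}\le C$, and also $\E(g^TRg/\tr R)^{-1}\le C$ if $\sr(R)\ge3$.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $\xi$. There is $b\in(0,1]$ with $|\chi(x)|\le e^{-bx^2}$ for $|x|\le b$. Under Condition~\ref{c2}, $b$ can be chosen to depend only on $K_\infty$. Indeed, $1-|\chi(x)|^2=\E[1-\cos x(\xi-\xi')]$ for an independent copy $\xi'$, and $1/(8K_\infty)\le|\xi-\xi'|\le2$ with probability at least $1/4$.

Scale $R$ so that $\|R\|=b^2$, and let $\zeta\sim\mathcal N(0,R)$. Apply (F2) with $p_a=b^2/R_{aa}$, omitting coordinates with $R_{aa}=0$:
\[
\E e^{-g^TRg/2}=\E\prod_a\chi(\zeta_a)\le\prod_a\big(\E|\chi(\zeta_a)|^{p_a}\big)^{1/p_a}.
\]
On the event $\zeta_a^2\le R_{aa}$ we have $|\chi(\zeta_a)|^{p_a}\le\exp\{-b^3\zeta_a^2/R_{aa}\}$. So each expectation on the right is at most $e^{-c}$, and the product is at most $e^{-c\sr(R)}$. Markov's inequality gives the first claim.

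The matrix $R/\tr R$ is a convex combination of rank one projections. If $\sr(R)\ge3$, its eigenvalues are at most $1/3$, so it is also a convex combination of matrices $P/3$ with $P$ a rank three projection. The other two claims follow from Jensen's inequality and (F1) with $j=1$ and $j=3$.
\end{proof}

\begin{lemma}\label{l:cov}
Let $h\in C^2(\R)$ satisfy $|h|,|h'|,|h''|\le1$. Let $0<\kappa\le n$, $0\preceq Q\preceq I/\kappa$ and $\tr Q\le1$. Then for every symmetric matrix $H$,
\[
\big|\E\big[(g^THg-\tr H)\,h(g^TQg)\big]\big|\le C\|H\|_1\,\Gamma/\kappa.
\]
\end{lemma}
\begin{proof}
By linearity we may take $H=vv^T$ with $\|v\|=1$. Put $q=g^TQg$. The expectation equals
\[
\sum_av_a^2\,\E[(g_a^2-1)h(q)]+\sum_{a\ne b}v_av_b\,\E[g_ag_bh(q)].
\]
We will use $|Q_{ab}|\le1/\kappa$ and $(Q^2)_{aa}\le Q_{aa}/\kappa$, together with
\begin{equation}\label{e:cov}
\E\Big[(1+\xi^2)\Big(1\wedge\frac{1+\xi^2}{\kappa}\Big)\Big]\le\frac{C\Gamma}\kappa,\qquad\sum_{a,b}|v_av_b|\sqrt{Q_{aa}Q_{bb}}\le1.
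\end{equation}

For a diagonal term, write $q=q_0+2g_aw+Q_{aa}g_a^2$, where $q_0$ and $w$ do not involve $g_a$. Then $\E|w|\le1/\kappa$ and $\E[(g_a^2-1)h(q_0)]=0$. Given $g_a$, the expectation of $|h(q)-h(q_0)|$ is at most $C(1\wedge(1+g_a^2)/\kappa)$. By \eqref{e:cov}, the diagonal terms contribute $O(\Gamma/\kappa)$.

For $a\ne b$, write
\[
q=q_0+u+u'+2Q_{ab}g_ag_b,\qquad u=2g_aw+Q_{aa}g_a^2,\qquad u'=2g_bw'+Q_{bb}g_b^2,
\]
where $q_0,w,w'$ involve neither $g_a$ nor $g_b$. Here $\E w^2\le Q_{aa}/\kappa$ and $\E w'^2\le Q_{bb}/\kappa$. Then
\begin{gather*}
\E[g_ag_bh(q)]=\E[g_ag_bh(q_0+u+u')]+2Q_{ab}\gamma_{ab},\\
\gamma_{ab}\triangleq\E\Big[g_a^2g_b^2\int_0^1h'(q_0+u+u'+2sQ_{ab}g_ag_b)\,ds\Big].
\end{gather*}
Since $g_a,g_b$ are centered, we may replace $h(q_0+u+u')$ by the second difference
\[
h(q_0+u+u')-h(q_0+u)-h(q_0+u')+h(q_0),
\]
which is at most $4(1\wedge|u|)(1\wedge|u'|)$ in absolute value. Given the other coordinates, the Cauchy--Schwarz inequality yields
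\[
\E_{g_a}\big[|g_a|(1\wedge|u|)\big]\le2|w|+\big(\E(1\wedge Q_{aa}\xi^2)^2\big)^{1/2}\le2|w|+(Q_{aa}\Gamma/\kappa)^{1/2},
\]
and similarly for $b$. Hence $|\E[g_ag_bh(q_0+u+u')]|\le C\sqrt{Q_{aa}Q_{bb}}\,\Gamma/\kappa$.

Finally, argue as for the diagonal terms, with $h'$ in place of $h$. Both $\gamma_{ab}$ and $\E h'(q)$ differ from $\E h'(q_0)$ by $O(\Gamma/\kappa)$. Since $|\sum_{a\ne b}v_av_bQ_{ab}|\le1/\kappa$ and $|Q_{ab}|\le\sqrt{Q_{aa}Q_{bb}}$, the second bound in \eqref{e:cov} shows that the off-diagonal terms also contribute $O(\Gamma/\kappa)$.
\end{proof}

\begin{lemma}\label{l:row}
Let $Q,Q'\succeq0$ have trace at most $1$, and put $Y=1-\tr Q+g^TQg$ and $Y'=1-\tr Q'+g^TQ'g$. Suppose that $\|Q'\|\le1/\kappa$ with $0<\kappa\le n$, and that $\|Q-Q'\|_1\le\delta$. Then, with $y_0=c_0/2$,
\[
\P(Y'<y_0)\le e^{-c\kappa},\qquad\E\big[(Y/Y')\one_{\{Y'\ge y_0\}}\big]\le1+C\delta\Gamma/\kappa.
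\]
Under Condition~\ref{c2}, also $\E(Y/Y')^{1/8}\le\min\{C,\ 1+C\delta\Gamma/\kappa+Ce^{-c\kappa}\}$.
\end{lemma}
\begin{proof}
If $\tr Q'\le1/2$, then $Y'\ge1/2$. Otherwise $\sr(Q')\ge\kappa/2$. So Lemma~\ref{l:sb} gives the first claim, and also $\E Y'^{-1/4}\le C$ under Condition~\ref{c2}.

Fix a smooth $h$ that vanishes for $y\le y_0/2$, equals $1/y$ for $y\ge y_0$, and satisfies $0\le h(y)\le1/y$ in between. Lemma~\ref{l:cov}, applied to a multiple of a translate of $h$, gives
\[
\E[Yh(Y')]\le1+\E[(Y-Y')h(Y')]\le1+C\delta\Gamma/\kappa.
\]
This proves the second claim. For the third, $\E Y=1$ and H\"older's inequality give $\E[(Y/Y')^{1/8}\one_{\mathcal E}]\le C\P(\mathcal E)^{3/8}$ for every event $\mathcal E$. Take for $\mathcal E$ the whole space and then $\{Y'<y_0\}$, and use Jensen's inequality on $\{Y'\ge y_0\}$.
\end{proof}

\section{Remainder of the proofs}\label{s:proofs}
\subsection{Proofs for Step 1}\label{s:step1}
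\begin{proof}[Proof of Lemma~\ref{l:T}]
Monotonicity in $k$ follows from Newton's inequality $e_k^2\ge e_{k-1}e_{k+1}$. As a function of one eigenvalue $\sigma$, we have $T_k=(e_k'+\sigma e_{k-1}')/(e_{k-1}'+\sigma e_{k-2}')$, where primes refer to the other eigenvalues. This is nondecreasing by the same inequality.

For the lower bound, replace the first $k+a-1$ eigenvalues by $\sigma_{k+a-1}$ and the others by $0$. This gives $T_k\ge\sigma_{k+a-1}\,a/k$. For the upper bound, send the first $k-a$ eigenvalues to infinity. Then $T_k$ increases to the ratio $e_a/e_{a-1}$ of the remaining eigenvalues, and $ae_a\le e_1e_{a-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:KS}]
We may assume that $n\ge(J+2)L$. Apply \eqref{e:T} with $a=L$, and use $N^{-1}\log(n/L)\le L/d$ and $(J+1)L/d\le2$. For each $k$ in the hypothesis,
\[
x_{k-2L+2}\ge\frac dne^{-(J+1)L/d}\ge\frac{d-(J+1)L}n,\qquad x_{k+L-1}\le\frac dne^{(J+1)L/d}\le\frac{d+4(J+1)L}n.
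\]
The $x_i$ are nonnegative and nonincreasing. Hence $x_i\ge1-i/n-CJL/n$ for all $i$, and $x_i\le1-i/n+CJL/n$ for $i\ge3L$. It follows that $\#\{i:x_i>t\}=n(1-t)+O(JL)$ uniformly in $t\in[0,1]$, which proves the claim.
\end{proof}

\subsection{Proofs for Step 2: Derivation of Proposition~\ref{p:one}}\label{s:step2}
Fix $B\succ0$. For symmetric $A$, put $p_k(A)=e_k(B^{1/2}AB^{1/2})$. By the Cauchy--Binet formula,
\begin{equation}\label{e:CB}
p_k\Big(\sum_iw_iw_i^T\Big)=\sum_{|\mathcal S|=k}\det\big(w_i^TBw_{i'}\big)_{i,i'\in \mathcal S},
\end{equation}
and all terms are nonnegative. The polynomial $p_k$ is affine in rank one directions, so $p_k(A+vv^T)=p_k(A)+v^T\nabla p_k(A)v$. Since $\E gg^T=I$, we get $\E p_k(A+gg^T)=(1+\partial_t)p_k(A+tI)|_{t=0}$.

In this subsection, $g_1,g_2,\dots$ are independent copies of $g$, and the first $n$ of them are the rows of $\sqrt nW$. Put $A_j=\sum_{i\le j}g_ig_i^T$. Iterating the last identity gives
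\begin{equation}\label{e:pkm}
p_{k,m}(A)\triangleq\E\, p_k(A+A_m)=(1+\partial_t)^mp_k(A+tI)\big|_{t=0}=\sum_l(m)_l\,c_{k,l}(A),
\end{equation}
where $c_{k,l}(A)$ is the coefficient of $t^l$ in $p_k(A+tI)$. For $A\succeq0$, \eqref{e:CB} shows that $c_{k,l}(A)>0$ if $0\le k-l\le\rank A$, and $c_{k,l}(A)=0$ otherwise. Since $p_{k,n}(0)=(n)_ke_k(B)$ and $e_k(WBW^T)=n^{-k}p_k(A_n)$, we obtain \eqref{e:mean}.

Let $\cI_j$ be the event that $g_1,\dots,g_j$ are linearly independent. For $0\le j<n$, write $m=n-j$. On $\cI_j$ we have $p_{k,m}(A_j)>0$, and we define
\begin{equation}\label{e:Q}
Q_k^{(j)}\triangleq\frac{\nabla p_{k,m-1}(A_j)}{p_{k,m}(A_j)},\qquad Y_k^{(j)}\triangleq\frac{p_{k,m-1}(A_{j+1})}{p_{k,m}(A_j)}=1-\tr Q_k^{(j)}+g_{j+1}^TQ_k^{(j)}g_{j+1}.
\end{equation}
The last equality uses $p_{k,m}=p_{k,m-1}+\tr\nabla p_{k,m-1}$, which also shows that $\tr Q_k^{(j)}\le1$. On $\cI_n$ the products telescope. With $k'=k-L$,
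\begin{equation}\label{e:tele}
\frac{e_k(WBW^T)}{\E\, e_k(WBW^T)}=\prod_{j=0}^{n-1}Y_k^{(j)},\qquad e^Z=\prod_{j=0}^{n-1}\frac{Y_k^{(j)}}{Y_{k'}^{(j)}}.
\end{equation}

\begin{lemma}\label{l:early}
On $\cI_j$, for every $0\le k<n$,
\[
0\preceq Q_k^{(j)}\preceq\frac Im,\qquad\frac{k-j}m\le\tr Q^{(j)}_k\le\frac km,\qquad\big\|Q_{k+1}^{(j)}-Q_k^{(j)}\big\|_1\le\frac2m.
\]
\end{lemma}
\begin{proof}
Write $A=A_j$ and drop the superscript. Let $\pi_k$ be the probability measure with weights proportional to $(m)_lc_{k,l}$. By \eqref{e:pkm}, its mean is $m\tr Q_k$. It is supported on $k-j\le l\le k$, which gives the bounds on the trace.

For the other claims we may, by continuity, replace $A$ by a positive definite matrix. Then $c_{k,l}>0$ for $0\le l\le k$. Let $c_{k,l}\Pi_{k,l}$ be the coefficient of $t^{l-1}$ in $\nabla p_k(A+tI)$, with $\Pi_{k,0}=0$. Then
\[
\tr\Pi_{k,l}=l,\qquad mQ_k=\sum_l\pi_k(l)\Pi_{k,l}.
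\]
For a unit vector $v$, consider the stable polynomial
\[
\det\Big(zI+B^{1/2}\big(yA+t(I-vv^T)+svv^T\big)B^{1/2}\Big)=\sum_{k,l}z^{n-k}y^{k-l}\big(\alpha_{k,l}t^l+\beta_{k,l}st^{l-1}\big).
\]
Here $\beta_{k,l}=c_{k,l}v^T\Pi_{k,l}v$ and $\alpha_{k,l}=c_{k,l}-\beta_{k,l}$. Both are nonnegative by \eqref{e:CB}. Hence $0\preceq\Pi_{k,l}\preceq I$, which proves the first claim. We now apply Lemma~\ref{l:stable}(ii) four times.
\begin{enumerate}
\item Set $t=1$ and take the coefficient of $z^{n-k}$. In the variables $(y,s)$ we get $\beta_{k,l}\alpha_{k,l+1}\le\alpha_{k,l}\beta_{k,l+1}$. Thus $\Pi_{k,l}\preceq\Pi_{k,l+1}$.
\item Set $t=1$ and take the coefficient of $y^{k-l}$. In the variables $(z,s)$ we get $\beta_{k,l}\alpha_{k+1,l+1}\le\alpha_{k,l}\beta_{k+1,l+1}$. Thus $\Pi_{k,l}\preceq\Pi_{k+1,l+1}$.
\item Set $y=1$ and $s=t$. In the variables $(z,t)$ we get that $c_{k+1,l}/c_{k,l}$ is nondecreasing in $l$. Thus $\pi_{k+1}$ stochastically dominates $\pi_k$.
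\item Set $s=t=1$. In the variables $(z,y)$ we get that $c_{k+1,l+1}/c_{k,l}$ is nonincreasing in $l$. So is $\pi_{k+1}(l+1)/\pi_k(l)$, which is proportional to $(m-l)c_{k+1,l+1}/c_{k,l}$. Thus $\pi_{k+1}$ is stochastically dominated by $\pi_k$ shifted up by one.
\end{enumerate}
Put $\Pi=\sum_l\pi_k(l)\Pi_{k+1,l+1}$. By item 2, the matrix $\Pi-mQ_k$ is positive semidefinite, and its trace is $1$. By items 1 and 4, the matrix $\Pi-mQ_{k+1}$ is positive semidefinite. By item 3, its trace is at most $1$. The last claim follows.
\end{proof}

Lemma~\ref{l:early} is too weak when $m\ll d$. For these rows we use the location of roots.

\begin{lemma}\label{l:roots}
Let $A\succeq0$, $m\ge0$ and $k\geq 1$. Put
\[
q_k(t)=p_{k,m}(A+tI),\qquad R_k(t)=\frac{\nabla p_{k,m}(A+tI)}{q_k(t)},\qquad\Phi_k(t)=\frac{q_k'(t)}{q_k(t)}=\tr R_k(t).
\]
The polynomial $q_k$ has degree $k$, and its roots are real and nonpositive. If $\eta>0$ and all its roots are at most $t-\eta$, then so are the roots of $q_{k-1}$, and
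\[
0\preceq R_{k-1}(t)\preceq R_k(t)\preceq I/\eta,\qquad R_k'(t)\preceq0,\qquad\Phi_k(t)-\Phi_{k-1}(t)\le1/\eta.
\]
\end{lemma}
\begin{proof}
For a unit vector $v$, the polynomial $\sum_kz^{n-k}p_{k,m}(A+tI+svv^T)$ is stable, since it arises by applying $(1+\partial_t)^m$ to a determinantal polynomial. So $q_k$ has real roots. Its coefficients are nonnegative, and the leading one is $e_k(B)$.

By Lemma~\ref{l:stable}(i) in the variables $(t,s)$, we have $v^TR_k(t)v=\sum_lw_l/(t-t_l)$, where $w_l\ge0$ and the $t_l$ are roots of $q_k$. Letting $t\to\infty$ gives $\sum_lw_l=v^T\nabla p_k(I)v/p_k(I)$. This is at most $1$, because $p_k(I-vv^T)\ge0$. Hence $0\preceq R_k\preceq I/\eta$ and $R_k'\preceq0$.

Next set $s=0$ and differentiate $n-k$ times in $z$. Lemma~\ref{l:stable}(i) in the variables $(t,z)$ gives $q_{k-1}/q_k=\sum_lw_l'/(t-t_l)$ with $w_l'\ge0$. So $q_{k-1}$ has no root to the right of the roots of $q_k$. Taking the logarithmic derivative,
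\[
\Phi_k-\Phi_{k-1}=\frac{\sum_lw_l'(t-t_l)^{-2}}{\sum_lw_l'(t-t_l)^{-1}}\le\frac1\eta.
\]
Finally, $R_{k-1}\preceq R_k$ is Lemma~\ref{l:stable}(ii) in the variables $(z,s)$, with $t$ fixed.
\end{proof}

\begin{lemma}\label{l:late}
Suppose that $d\ge C\log(en)$, or that Condition~\ref{c2} holds and $d\ge C$. Let $r=\lfloor d/4\rfloor$ and $k'=k-L$, where $1\le L\le k\wedge d$. There is $c_1\in(0,1]$ such that, with probability at least $1-Ce^{-cd}$, the following bounds hold for all $n-r\le j<n$ for which $\cI_j$ occurs:
\[
\big\|Q_k^{(j)}\big\|,\ \big\|Q_{k'}^{(j)}\big\|\le\frac1{c_1d},\qquad\big\|Q_k^{(j)}-Q_{k'}^{(j)}\big\|_1\le\frac{2L}{c_1d}.
\]
\end{lemma}
\begin{proof}
Let $f_j(t)=p_k(A_j+tI)$. Denote by $R^{(j)}$ and $\Phi^{(j)}$ the quantities of Lemma~\ref{l:roots} for $A=A_j$ and $m=0$. To the right of the roots of $f_j$,
\begin{equation}\label{e:update}
f_{j+1}=f_j\cdot\big(1+g_{j+1}^TR^{(j)}g_{j+1}\big),\qquad\Phi^{(j+1)}=\Phi^{(j)}-\frac{g_{j+1}^T(-\partial_tR^{(j)})g_{j+1}}{1+g_{j+1}^TR^{(j)}g_{j+1}}.
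\end{equation}
So the largest root of $f_j$, and the values $\Phi^{(j)}(t)$, are nonincreasing in $j$. Define
\[
\pi_0=\frac{1-e^{-c_0}}2,\qquad c_2=\frac{c_0\pi_0}3,\qquad\gamma=\frac{c_2\pi_0}4,\qquad\varphi=\frac{3C_1n}r,\qquad\eta=\frac{\gamma r}\varphi,
\]
where $C_1\ge1$ is chosen in part (a).

\smallskip\noindent\emph{(a) An upper bound on $\Phi$.} If $\Phi^{(j)}(\eta)>\varphi$, then $\sr(R^{(j)}(\eta))\ge\varphi\eta=\gamma r$ by Lemma~\ref{l:roots}. In that case Lemma~\ref{l:sb} gives
\begin{equation}\label{e:inv}
\E_g\big(1+g^TR^{(j)}(\eta)g\big)^{-1}\le C_1/\varphi=r/(3n)
\end{equation}
for a suitable $C_1$. Under Condition~\ref{c2}, this only needs $\gamma r\ge3$. Otherwise, the left side is at most $1/(c_0\varphi)+e^{-c_0\gamma r}$, and $e^{-c_0\gamma r}\le1/\varphi$ when $d\ge C\log(en)$.

Let $j_0=k+2r$ and $\mathcal E=\{\Phi^{(j_0)}(\eta)>\varphi\}$. On $\mathcal E$ we have $\Phi^{(j)}(\eta)>\varphi$ for all $j\le j_0$. By \eqref{e:update}, \eqref{e:inv} and successive conditioning,
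\[
\E\big[\one_{\mathcal E}\,f_{j_0-r}(\eta)/f_{j_0}(\eta)\big]\le(r/3n)^r.
\]
On the other hand, \eqref{e:CB} writes $f_{j_0}(\eta)$ as a sum of nonnegative weights, indexed by the set $\mathcal S\subset[j_0]$ of rows used, with $|\mathcal S|\le k$. The part of this sum in which $\mathcal S$ avoids the last $r$ rows is $f_{j_0-r}(\eta)$. The rows are exchangeable and $\mathcal E$ is symmetric in them. So we may replace the last $r$ rows by a uniformly random $r$-subset of $[j_0]$. Such a subset avoids $\mathcal S$ with probability at least $(2r)_r/(j_0)_r\ge(r/n)^r$. Hence the same expectation is at least $\P(\mathcal E)(r/n)^r$, and $\P(\mathcal E)\le3^{-r}$.

\smallskip\noindent\emph{(b) Moving the barrier.} Suppose that $t$ lies to the right of the roots of $f_j$ and $\Phi^{(j)}(t)\le\varphi$. Then every root is at most $t-1/\varphi$. Put $t'=t-c_2/\varphi$ and $\Psi=-\partial_t\Phi^{(j)}(t')$. The point $t'$ is still to the right of the roots, and
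\[
\Phi^{(j)}(t')\le2\varphi,\qquad\Phi^{(j)}(t')\le\varphi+c_2\Psi/\varphi,
\]
the second bound by convexity. By Lemma~\ref{l:sb} and Markov's inequality, with conditional probability at least $\pi_0$,
\[
g_{j+1}^T\big(-\partial_tR^{(j)}(t')\big)g_{j+1}\ge c_0\Psi\qquad\text{and}\qquad g_{j+1}^TR^{(j)}(t')g_{j+1}\le2\varphi/\pi_0.
\]
When this happens, \eqref{e:update} and $\varphi\ge1$ give $\Phi^{(j+1)}(t')\le\varphi$, and we move $t$ to $t'$. Otherwise we keep $t$.

On $\mathcal E^c$, start from $t=\eta$ at $j=j_0$ and make $r$ steps. With probability at least $1-e^{-cr}$ there are at least $\pi_0r/2$ moves, and then the final position is at most $-\eta$. Since $j_0+r\le n-r$, the roots of $f_j$ are then at most $-\eta$ for every $j\ge n-r$. The same holds for $(1+\partial_t)^{m-1}f_j$, because $1+\partial_t$ does not increase the largest root of a real-rooted polynomial.

\smallskip\noindent\emph{(c) A lower bound on $\Phi$.} Fix $n-r\le j<n$ and $m=n-j$. Let $q_i$, $R_i=R_i(0)$ and $\phi_i=\Phi_i(0)$ be the quantities of Lemma~\ref{l:roots} for $A=A_j$, with $m-1$ in place of $m$. On $\cI_j$ we have $q_i(0)>0$ for $i\le k$. Put $F_u=p_{k',m-1}(A_u)$. Since $q_{k'}$ has negative roots, its $l$-th derivative at $0$ is at most $\phi_{k'}^l\,q_{k'}(0)$. Therefore
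\[
\E[F_{j+d}\mid g_1,\dots,g_j]=(1+\partial_t)^dq_{k'}(0)\le(1+\phi_{k'})^dF_j.
\]
By Jensen's inequality, $\E[\one_{\cI_j}(1+\phi_{k'})^{-d}]\le\E[F_j/F_{j+d}]$, with the convention $0/0=0$.

By \eqref{e:CB} and \eqref{e:pkm}, $F_{j+d}$ is a sum of nonnegative weights indexed by sets $\mathcal S\subset[j+d]$ with $|\mathcal S|\ge k'-m+1$. The part with $\mathcal S\subset[j]$ is $F_j$. Using exchangeability as in (a), and $n-k'\le2d$,
\[
\E\frac{F_j}{F_{j+d}}\le\Big(\frac{j+d-k'+m-1}{j+d}\Big)^d\le\Big(\frac{3d}n\Big)^d.
\]
Hence $\P(\cI_j\cap\{1+\phi_{k'}<n/(9d)\})\le3^{-d}$. We take a union bound over the $r$ values of $j$.

\smallskip\noindent\emph{(d) Conclusion.} Outside the events excluded above, $\eta(1+\phi_{k'})\ge c_1d$, because $\eta\ge cd^2/n$. We have $Q_i^{(j)}=R_i/(1+\phi_i)$. Lemma~\ref{l:roots} gives $0\preceq R_{k'}\preceq R_k\preceq I/\eta$ and $0\le\phi_k-\phi_{k'}\le L/\eta$. The bounds on the operator norms follow, and
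\[
\big\|Q_k^{(j)}-Q_{k'}^{(j)}\big\|_1\le\frac{2(\phi_k-\phi_{k'})}{1+\phi_k}\le\frac{2L}{c_1d}.\qedhere
\]
\end{proof}

\paragraph{Completion of the proof of Proposition~\ref{p:one}.}
Put $\kappa_j=n-j$ for $j<n-r$, and $\kappa_j=c_1d$ for $j\ge n-r$. Then $\sum_j\kappa_j^{-2}\le C/d$ and $\sum_je^{-c\kappa_j}\le Ce^{-c'd}$. Let $\mathcal P_j$ be the event that $\cI_j$ occurs, that $Q_k^{(j)}$ and $Q_{k'}^{(j)}$ have norm at most $1/\kappa_j$, and that their difference has trace norm at most $2L/\kappa_j$. This event depends only on $g_1,\dots,g_j$. Define
\[
\cG=\cI_n\cap\bigcap_{j<n}\Big(\mathcal P_j\cap\big\{Y_k^{(j)}\ge y_0,\ Y_{k'}^{(j)}\ge y_0\big\}\Big).
\]
Under either hypothesis of the proposition, Lemmas~\ref{l:row}, \ref{l:early} and \ref{l:late} give $\P(\cI_n\setminus\cG)\le Ce^{-c_3d}$ for some $c_3>0$. By \eqref{e:tele}, Lemma~\ref{l:row} and successive conditioning,
\[
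\E\big[e^{\pm Z}\one_{\cG}\big]\le\prod_j\big(1+C\Gamma L/\kappa_j^2\big)\le e^{C\Gamma L/d}.
\]
This proves (i).

Under Condition~\ref{c2}, the event $\cI_n$ has probability one. Apply the last claim of Lemma~\ref{l:row}, using its second bound for $j<n-r$ and its first bound for the last $r$ rows. This gives $\E e^{\pm Z/8}\le\exp\{C\Gamma L/d+C_2d\}$. For $\theta\le1/16$, the Cauchy--Schwarz and Jensen inequalities yield
\[
\E e^{\pm\theta Z}\le\big(\E[e^{\pm Z}\one_{\cG}]\big)^\theta+\P(\cG^c)^{1/2}\big(\E e^{\pm Z/8}\big)^{8\theta}\le e^{C\Gamma L/d}\big(1+Ce^{(8\theta C_2-c_3/2)d}\big).
\]
Choose $\theta$ with $8\theta C_2\le c_3/4$. Since $\Gamma L\ge3/4$, the last factor is at most $e^{C\Gamma L/d}$. This proves (ii).\hfill$\square$

\subsection{Proofs for Step 3: Completion of Theorem~\ref{t1}}\label{s:step3}
\begin{proof}[Proof of Proposition~\ref{p:deficit}]
Note that $n\ge\Gamma$ is large. In the first product of \eqref{e:tele}, every factor $Y=Y_k^{(j)}$ has conditional mean one, so $(\E\sqrt Y)^2=1-\Var\sqrt Y$. It therefore suffices to show that $\Var\sqrt Y\ge c\Gamma/n$, conditionally on the earlier rows, for every $j\le n/8$.

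For such $j$, Lemma~\ref{l:early} shows that $Q=Q_k^{(j)}$ satisfies $\|Q\|\le2/n$ and $1/4\le\tr Q\le4/7$. Hence at least $n/16$ indices $a$ have $Q_{aa}\ge1/(8n)$. Fix one of them, and let $g_a$ now denote the $a$-th coordinate of the new row. Write $Y=Y_0+2g_aw+Q_{aa}g_a^2$, where $Y_0$ and $w$ do not involve $g_a$. Then
\[
Y,Y_0\ge3/7,\qquad\E Y_0\le1,\qquad\E|w|\le2/n,\qquad\sqrt Y\le\sqrt{Y_0}+|g_a|\sqrt{Q_{aa}}.
\]
Put
\[
\psi(x)=\E\big[\sqrt Y-\sqrt{Y_0}\ \big|\ g_a=x\big]=\E\left[\frac{2xw+Q_{aa}x^2}{\sqrt Y+\sqrt{Y_0}}\ \middle|\ g_a=x\right].
\]
For $|x|\le2$ we have $|\psi(x)|\le16/n$. For all $x$, Jensen's inequality gives
\[
\psi(x)\ge\frac{Q_{aa}x^2}{2+|x|\sqrt{Q_{aa}}}-\frac{4|x|}n\ge\frac{|x|}n\big(c(|x|\wedge\sqrt n)-4\big).
\]
So there is a constant $x_0$ such that $\psi(x)-\psi(x')\ge c|x|(|x|\wedge\sqrt n)/n$ whenever $|x|\ge x_0$, $|x'|\le2$ and $n\ge x_0^2$. Since $\P(|\xi|\le2)\ge3/4$, we obtain $\Var\psi(\xi)\ge c(\Gamma-x_0^2)/n^2\ge c\Gamma/(2n^2)$. By independence of the coordinates, $\Var\sqrt Y\ge\sum_a\Var\E[\sqrt Y\mid g_a]\ge c\Gamma/n$.
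\end{proof}

\paragraph{Proof of Theorem~\ref{t1}(ii).}
Write $\delta=\dks$. Directly from the definition of $d_{KS}$,
\begin{equation}\label{e:quant}
\frac{n-i+1}n-\delta\le x_i\wedge1\le\frac{n-i}n+\delta\qquad(1\le i\le n).
\end{equation}
In particular $\delta\ge1/(2n)$. Let $a>0$ be a small constant, fixed in Case 1. We take $n,N$, and hence $\Lambda$, large in terms of $a$.

\emph{Case 1: $\Gamma/n\le a\Lambda/N$.} Then $\Delta\le2\Lambda/N$. Put $L=\lceil an\Lambda/N\rceil$, so that $\Gamma\le L\le2an\Lambda/N\le n/6$. If $\delta\le a\Lambda/N$, then \eqref{e:quant} gives $x_{L+i}\le1-i/n$ for $i\ge1$. By \eqref{e:T},
\[
T_{2L}(XX^T)\le\frac1L\sum_{i\ge1}e^{-Ni/n}\le\frac n{NL}\le\frac1{a\Lambda}\le1.
\]
On the other hand, apply \eqref{e:window} with $k=3L$, and use $N\ge e^\Lambda/2$. Except with probability $2e^{-4NL^2/n}\le2e^{-cnN\Delta^2}$,
\[
\log T_{2L}(XX^T)\ge\log\frac n{6L}-\frac{CNL}n\ge\Lambda-\log(24a\Lambda)-2Ca\Lambda.
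\]
This is positive if $2Ca\le1/2$ and $\Lambda$ is large. So $\delta>a\Lambda/N\ge a\Delta/2$ outside the exceptional event.

\emph{Case 2: $\Gamma/n>a\Lambda/N$.} Then $\Delta\le C\Gamma/n$. If $\Gamma$ is below the threshold of Proposition~\ref{p:deficit}, the bound $\delta\ge1/(2n)$ suffices. Otherwise, let $k=\lfloor n/2\rfloor$, apply that proposition to each factor, and use \eqref{e:mean} and Markov's inequality. Except with probability $e^{-cN\Gamma/2}\le e^{-c'nN\Delta^2}$,
\[
\prod_{i\le k}x_i^N\le e_k(XX^T)\le e^{-cN\Gamma}\binom nk\prod_{i\le k}\Big(\frac{n-i+1}n\Big)^N.
\]
If $\delta\le1/4$, then \eqref{e:quant} gives $x_i\ge e^{-4\delta}(n-i+1)/n$ for $i\le k$. Hence $2\delta\ge c\Gamma/n-(\log2)/N$. Since $1/N\le\Gamma/(an\Lambda)$ and $\Lambda$ is large, this gives $\delta\ge c\Gamma/(4n)$. If $\delta>1/4$, then $\delta>\Gamma/(4n)$ trivially.\hfill$\square$

\subsection{Proofs for Step 4: Derivation of Theorem~\ref{t2}}\label{s:step4}
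In this subsection we assume only Condition~\ref{c1}, and $n$ is large. By (F3) and $\E\|W\|^2\le n$,
\[
p\triangleq\P(W\text{ is not regular})\le e^{-cn}.
\]
The law $\nu$ is invariant under transposition.

Let $d\ge C\log n$, and let $Z$ be given by \eqref{e:Z} with $L=1$. For regular $W$, Lemma~\ref{l:T} gives $|Z|\le3n$. Put $\vartheta=c_4d/n$ with $c_4$ small. Proposition~\ref{p:one}(i) and Jensen's inequality give
\[
\E_\nu e^{\pm\vartheta Z}\le(1-p)^{-1}\big(e^{C\vartheta\Gamma/d}+Ce^{-cd+3n\vartheta}\big)\le e^{C\Gamma/n}.
\]
By bounded convergence, this extends to all $B\succeq0$ of rank at least $k$. Now consider a sum of at most $\ell$ such increments, each formed with a fresh matrix of law $\nu$ and a matrix $B$ determined by the past. By Markov's inequality, there is $C_3$ such that for every real $u\ge\Gamma$,
\begin{equation}\label{e:nu}
\P\Big(\Big|\sum Z\Big|>C_3\ell u/d\Big)\le2e^{-3\ell u/n}.
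\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:trans}]
Let $\ell=n^4$. We use \eqref{e:nu} with $u=\Gamma$ and $d\ge D$, where we may assume $C_3\Gamma/D\le1/10$. We also use $\sigma_k/n\le T_k\le n\sigma_k$, which is \eqref{e:T} with $a=1$. Write $P_U$ for the orthogonal projection onto $U$.

First take $B=P_U$ and $k=\dim U$. Except with probability $2e^{-n^3}$,
\[
\|Gx\|\ge\alpha\|x\|\quad\text{for all }x\in U,\qquad\text{where }\alpha^2=n^{-2}e^{-\ell/10}(8D/n)^\ell.
\]
Next take $B_y=yP_{V^\perp}+P_V$ with $y\ge1$, the index $k=n-2D+1$, and the product $G^T$. For each $y$, except with probability $2e^{-n^3}$,
\[
\sigma_{n-2D+1}(G^TB_yG)\le\beta^2,\qquad\text{where }\beta^2=n^2e^{\ell/10}(2D/n)^\ell.
\]
The reciprocal of the left side is $\sigma_{2D}(G^{-1}B_y^{-1}G^{-T})$. As $y\to\infty$, this decreases to the minimum of $\|G^{-1}v\|^2$ over unit vectors $v\in V$. The exceptional events increase with $y$. So, except with probability $2e^{-n^3}$, we have $\|v\|\le\beta\|G^{-1}v\|$ for all $v\in V$.

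For large $n$ we have $2\beta\le\alpha$ and $e^{-n\ell}\le\alpha\le1$. Let $x\in U$ be a unit vector, and write $Gx=v+w$ with $v\in V$ and $w\perp V$. Since $G^{-1}v=x-G^{-1}w$ and $\|G^{-1}\|\le e^{n\ell}$,
\[
\alpha\le\|w\|+\|v\|\le\|w\|+\beta\big(1+e^{n\ell}\|w\|\big).
\]
Hence $\|w\|\ge\alpha e^{-n\ell}/4\ge e^{-3n\ell}$.
\end{proof}

We also need to know that a short product of unconditioned factors cannot lose many dimensions.

\begin{lemma}\label{l:run}
Let $C\log n\le D<n/2$ and $\tau\le n^6$. Except with probability $2e^{-cD^2}$, either $\max_{t\le\tau}\|W_t\|>e^{n^2}$ or $s_{n-2D}(W_\tau\cdots W_1)\ge e^{-2n^9}$.
\end{lemma}
\begin{proof}
Fix a subspace $U$ of dimension $u\le n-D$, and project the rows of $\sqrt nW$ onto $U$. Go through them in order. Accept a row if its distance from the span of the rows accepted so far is at least $\sqrt{c_0}$. Let $u-z$ be the number of accepted rows.

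While that span has codimension $j\ge1$ in $U$, Lemma~\ref{l:sb} shows that each row is rejected with conditional probability at most $e^{-c_0j}$. So the numbers of rejections at the various codimensions are dominated by independent geometric variables $\zeta_j$ with $\E e^{c_0j\zeta_j/2}=1+e^{-c_0j/2}$. If $z\ge i\ge1$, then at least $D$ rejections occurred at codimension $i$ or more. Therefore
\[
\P(z\ge i)\le e^{-c_0iD/2}\prod_{j\ge i}\big(1+e^{-c_0j/2}\big)\le Ce^{-c_0iD/2},\qquad\E e^{c_0Dz/4}\le1+Ce^{-c_0D/4}.
\]
The accepted rows span a volume of at least $c_0^{n/2}$. So if $\|W\|\le e^{n^2}$, the top $u-z$ singular values of $W|_U$ are at least $(c_0/n)^{n/2}e^{-n^3}\ge e^{-2n^3}$. Let $U'\subset U$ be the span of the corresponding right singular vectors.

Start from any subspace of dimension $n-D$, and repeat this with $W_1,\dots,W_\tau$, replacing $U$ by $W_tU'$ at each step. The total loss of dimension exceeds $D$ with probability at most
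\[
\big(1+Ce^{-c_0D/4}\big)^{\tau}e^{-c_0D^2/4}\le2e^{-c_0D^2/4}.
\]
If it does not, and all the norms are at most $e^{n^2}$, then the product is bounded below by $e^{-2n^3\tau}$ on a subspace of dimension $n-2D$.
\end{proof}

\paragraph{Proof of the bound \eqref{e:t2}.}
Let $\eps=\Delta+(\log n+\sqrt{\log N})/n$. We may assume that $\eps$ is smaller than any prescribed constant. Then $n$ is large and $N\le e^{n^2}$. Put $L=\lceil\eps n\rceil$, so that \eqref{e:L} holds. Put $D=C_4L$, with $C_4$ a large integer.

Cut $[N]$ into consecutive blocks of length $n^4$, the last one possibly shorter. Call a block \emph{bad} if it contains an irregular factor, and \emph{good} otherwise. A \emph{run} is a maximal sequence of consecutive bad blocks. With probability at least $1-C/n$, the following four statements hold.
\begin{enumerate}
\item The first block is good, and there are at most $nNp$ bad blocks. This follows from a union bound and Markov's inequality.
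\item Every run has at most $n^2$ blocks. The failure probability is at most $N(n^4p)^{n^2}$.
\item Every factor has norm at most $e^{n^2}$. The failure probability is at most $Nne^{-2n^2}$.
\item The product $H$ of the factors in any run satisfies $s_{n-2D}(H)\ge e^{-2n^9}$. Given items 2 and 3, this follows from Lemma~\ref{l:run} and a union bound over $Nn^6$ intervals, since $D\ge C_4(\log n+\sqrt{\log N})$.
\end{enumerate}
These statements depend only on the set of bad blocks and on the factors in them. Condition on this information, and assume that all four hold. The factors in good blocks are then independent with law $\nu$. Each run is preceded by a good block of full length, and we call their union a \emph{stretch}. The stretches are disjoint, and each has at most $2n^6$ factors.

Fix a multiple $k$ of $L$ with $2L\le k\le n-8D$. We follow $T_k(B_t)$, where $B_t=X_{t,n}X_{t,n}^T$ and $B_0=I$. Consider a stretch that starts from a matrix $B$ of rank at least $k$. Let $G$ be the product over its good block and $H$ the product over its run. Let $U$ be spanned by the top $k$ eigenvectors of $B$, and $V$ by the last $2D$ right singular vectors of $H$. By Proposition~\ref{p:trans}, except with conditional probability $4e^{-n^3}$,
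\[
\|HGx\|\ge s_{n-2D}(H)\dist(Gx,V)\ge e^{-3n^9}\|x\|\qquad\text{for all }x\in U.
\]
Since $B\succeq\sigma_k(B)P_U$, it follows that $\sigma_k(HGBG^TH^T)\ge e^{-6n^9}\sigma_k(B)$. Together with item 3 and \eqref{e:T}, this shows that $\log T_k$ changes by at most $7n^9$ across the stretch. A union bound over all stretches and all $k$ costs at most $4nNe^{-n^3}$. Regular factors preserve the rank, so outside this exceptional event $\rank B_t\ge k$ for all $t$.

There are at most $nNp$ stretches. Their total contribution to $\log T_k(XX^T)-N\log\frac{d+1}n$ is therefore at most $Cn^{10}Np\le N/n$ in absolute value. To the factors outside the stretches we apply \eqref{e:nu} with $\ell=N$ and $u=L$, setting an increment to zero if the current rank is below $k$. There are at most $e^{N\eps}$ values of $k$, so the total failure probability is at most $2e^{-2N\eps}\le1/(n\wedge N)$. Finally, $|\log T_k(I)|\le\log(n/L)\le NL/d$. Altogether, with probability at least $1-C/(n\wedge N)$, all these $k$ satisfy
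\[
\Big|\frac1N\log T_k(XX^T)-\log\frac dn\Big|\le\frac{(C_3+3)L}d.
\]
Since $T_{k-L+1}\ge T_k$, Lemma~\ref{l:KS} applies with $J=8C_4\ge C_3+3$. This proves \eqref{e:t2}. The convergence for $\log N=o(n^2)$ follows, because $\Delta\to0$.

\paragraph{Necessity of $\log N=o(n^2)$.}
Suppose that $\mu$ has an atom of mass $\alpha$. Then $\alpha\in(0,1)$. Put
\[
j=n\wedge\left\lfloor\frac{\log N}{2n\log(1/\alpha)}\right\rfloor.
\]
With probability $\alpha^{jn}\ge N^{-1/2}$, all entries in the first $j$ rows of $\sqrt nW_t$ equal the atom. So with probability at least $1-e^{-\sqrt N}$, some factor has rank at most $n-j+1$. On this event $\rho_{N,n}(\{0\})\ge(j-1)/n$, and hence $\dks\ge(j-1)/n$. If $\log N/n^2$ is bounded away from zero along a subsequence, then so is $(j-1)/n$ for large $n$. This completes the proof of Theorem~\ref{t2}.\hfill$\square$

\end{document}
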